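# Re-entrant over-damped relaxation in stochastic rings with off-chain disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the slow relaxation spectrum of a biased ring that carries random dangling branches. Boriskovsky and Cohen concluded, from a Born approximation and numerics, that such off-chain disorder always leaves the relaxation under-damped. We prove this for arbitrary branches of finite mean trapping time, and show that it fails in general. For the exponentially distributed dangling bonds of their own model we compute the fraction of non-real slow eigenvalues. It equals one up to the anti-sliding bias, then decreases, and jumps to zero at twice that bias. At the jump it is not self-averaging, and it converges in law to a Brownian occupation time. For integer depths with the same tail exponent, as in the standard random comb, the transition is absent.

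## I. Introduction

A field that drives a particle along a backbone also pushes it into dead ends. This mechanism produces negative differential mobility, and it stops the drift at a finite bias if the dead ends have exponentially distributed depths [2,3]. Transit-time fluctuations in this setting are analyzed in [4]. If the backbone is closed into a ring, one can also ask whether the slow relaxation modes oscillate, that is, whether the small eigenvalues of the rate matrix are non-real.

**Objective.—** Boriskovsky and Cohen [1] studied this question for a ring with dangling bonds. Their spectral analysis used box-distributed disorder. They concluded that off-chain disorder always leaves a bubble of complex eigenvalues at the origin, and hence causes no delocalization transition. We treat the problem without perturbation theory in the disorder.

Let $\chi(n)$ be the fraction of non-real eigenvalues among the $n$ of smallest modulus, on a ring of length $L$ with $1\ll n\ll L$. Let $f$ be the bias, and let the depths of the dangling bonds be exponential with mean $\alpha f$, as in Sec. IV of [1]. Put $\mu=1/(\alpha f)$, and let $\rho$ be the probability of escaping from a dangling bond without being recaptured by it. We obtain the following phase diagram.

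| Bias | Limit of $\chi(n)$ |
|---|---|
| $0<f\le 1/\alpha$ | $1$ |
| $1/\alpha<f<2/\alpha$ | $(1-\rho^\mu)/(1-\rho^\mu+\rho^\mu\sin\pi\mu)$ |
| $f=2/\alpha$, with $n\le L^{1/5}$ | random, see Theorem 3 |
| $f>2/\alpha$ | $0$ |

At zero bias the spectrum is real, so the over-damped phase is re-entrant.

**Delocalization transition.—** The transition from real to complex spectrum on a disordered ring goes back to Hatano and Nelson [5]. Feinberg and Zee solved a one-way model, including discrete disorder [6]. Goldsheid and Khoruzhenko obtained the limiting spectral curves by potential theory [7].

The closest work on stochastic rings is by Hurowitz and Cohen [8]. For on-chain disorder they argued that a density of states $\epsilon^{\mu-1}$ generates an electrostatic potential proportional to $\cot\pi\mu$, which places the threshold at $\mu=1/2$. The electrostatic picture and this origin of the number $1/2$ are theirs. Off-chain disorder brings in two competing sets of charges. Their competition is responsible for the coexistence of real and complex modes, and for the dependence on $\rho$.

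**Reality of eigenvalues.—** A limiting density does not distinguish real eigenvalues from nearly real ones. Goldsheid and Sodin [9] proved exact reality for the Hatano–Nelson model with a bounded potential, at energies where the Lyapunov exponent exceeds the asymmetry. Like them, we locate real eigenvalues using the gaps of a Hermitian spectrum. Our setting differs because the effective potential has poles and the slow modes lie at the threshold itself.

**Outline.—** **(1)** Section II defines the model. **(2)** Section III gives an exact characteristic equation and compares it with that of independent traps. **(3)** Section IV proves under-damping for finite mean trapping time. **(4)** Section V establishes the transition. **(5)** Section VI derives the critical law. **(6)** Section VII treats integer depths. Two appendices contain technical estimates.

## II. The model

The ring has $L\ge3$ sites. The forward and backward rates are $w$ and $we^{-f}$, with $f>0$, and we write $v=w(1-e^{-f})$.

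Site $j$ is the root of a *branch*. This is a finite connected network that obeys detailed balance and meets the ring only at $j$. The total rate from the root into the branch is at most $c$. The branches are independent and identically distributed, and $\langle\cdot\rangle$ denotes the average over them.

Let $K_j$ be minus the symmetrized rate matrix of branch $j$ with an absorbing root. Denote its eigenvalues by $1/\theta_{ji}$, and call $\Theta_j=\sum_i\theta_{ji}$ the trapping time. A *dangling bond* of depth $g_j$ is a single site with entry rate $c$ and return rate $ce^{-g_j}$. It has one time, $\theta_j=e^{g_j}/c$.

The rate equation is $\dot{\mathbf p}=\mathcal W\mathbf p$. "Eigenvalue" means an eigenvalue $\lambda$ of $-\mathcal W$, counted with multiplicity. A *slow window* is any sequence $n=n_L$ with $n\to\infty$ and $n/L\to0$. Limits are taken as $L\to\infty$ and hold in probability unless stated otherwise. The constants $C$ are independent of $L$ and locally uniform in $f$.

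## III. The spectral determinant

**The reduction.—** We eliminate the branches, as in [1]. The symmetrized matrix of a branch together with its root is
$$M_j=\begin{pmatrix}c_j&-u_j^T\\-u_j&K_j\end{pmatrix}\ge0 .$$
Conservation of probability makes $M_j$ singular, so $c_j=u_j^TK_j^{-1}u_j$. At $\lambda=-z$, the Schur complement therefore adds to the diagonal of the ring the term
$$\sigma_j(z)=z+c_j-u_j^T(K_j+z)^{-1}u_j=z+\sum_i c_{ji}\frac{z\theta_{ji}}{1+z\theta_{ji}},\tag{1}$$
where $c_{ji}\ge0$ and $\sum_ic_{ji}=c_j\le c$.

Let $H_0$ be the Hermitian ring matrix with diagonal $w(1+e^{-f})$ and hoppings $-we^{-f/2}e^{\pm i\pi/2L}$. It satisfies $H_0\ge\gamma:=w(1-e^{-f/2})^2$. Let $H=H_0+\sum_jM_j$, a positive definite matrix with eigenvalues $\epsilon_k$. Define
$$A(\lambda)=\prod_k(1-\lambda/\epsilon_k),\qquad B(\lambda)=\prod_{j,i}(1-\lambda\theta_{ji}),\qquad R=A/B .$$

In the determinant of a cyclic tridiagonal matrix, only the two terms that wind around the ring depend on more than the diagonal and the products of opposite hoppings. For $H_0$ these two terms cancel. For the stochastic ring they add up to $-w^L(1+e^{-fL})$. This equals $-\det H_0$, because the stochastic determinant vanishes at $\lambda=0$. Hence
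$$\frac{\det(-\mathcal W-\lambda)}{\det H}=A(\lambda)-B(\lambda),\qquad R(-z)=\det(1+G\sigma),\tag{2}$$
where $G=H_0^{-1}$ and $\sigma=\mathrm{diag}\,\sigma_j(z)$. The logarithms of $A$, $B$ and $R$ are defined on $\mathbb C\setminus[0,\infty)$, and are real on the negative axis.

On the infinite chain the Green function is $e^{-f|j-k|/2}/v$. Summing over images gives
$$|G_{jk}|\le Ce^{-f\,\mathrm{dist}(j,k)/2},\qquad G_{jj}=G_0=1/v+O(e^{-fL/2}).$$

**Independent traps.—** The next estimate holds for any distribution of branches.

**Lemma 1.** *Let $|z|\le1$ and $|\arg z|\le\pi-\delta$, with $0<\delta\le1$. Put $s=\langle\sigma_1(|z|)\rangle$. Then*
$$\Big\langle\Big|\ln R(-z)-\sum_j\ln\big(1+\sigma_j(z)/v\big)\Big|\Big\rangle\le C\delta^{-6}Ls\,(s+e^{-fL/2}).$$

*Proof.* By (1), each $\sigma_j(z)$ lies in the sector between the directions $1$ and $z$, and
$$|\sigma_j(z)|\le\sigma_j(|z|)/\sin(\delta/2)\le C/\delta .$$
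Write $G=G_0+V$, where $V$ has zero diagonal. For $0\le q\le1$ put $G_q=G_0+qV$, so that $0<G_q\le1/\gamma$. The numerical range of $G_q^{-1}+\sigma$ stays at distance at least $\gamma\sin(\delta/2)$ from zero. Thus
$$\|(G_q^{-1}+\sigma)^{-1}\|\le C/\delta .\tag{3}$$

Let $\Psi(q)=\ln\det(1+G_q\sigma)$ and $T_q=\sigma-\sigma(G_q^{-1}+\sigma)^{-1}\sigma$. Then $\Psi'=\mathrm{Tr}\,T_qV$ and $\Psi''=-\mathrm{Tr}(T_qV)^2$. Since $T_0$ is diagonal, $\Psi'(0)=0$. By (3), $T_q=|\sigma|^{1/2}S_q|\sigma|^{1/2}$ with $\|S_q\|\le C\delta^{-2}$. Therefore
$$|\Psi(1)-\Psi(0)|\le C\delta^{-4}\sum_{j\ne k}|\sigma_j||\sigma_k||G_{jk}|^2 .$$
By independence, the average of the right side is at most $C\delta^{-6}Ls^2$. Replacing $G_0$ by $1/v$ in $\Psi(0)$ costs at most $C\delta^{-2}Lse^{-fL/2}$ on average. ∎

**The density of eigenvalues.—** We use a standard compactness theorem [10]. A locally upper-bounded sequence of subharmonic functions on a domain either tends to $-\infty$ locally uniformly or has a subsequence that converges in $L^1_{\rm loc}$.

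**Lemma 2.** *Let $n\to\infty$ and $t>0$ depend on $L$. Suppose that for $Q=A,B$ and every $z>0$, the quantity $n^{-1}\ln Q(-tz)$ converges to a deterministic limit $\Phi_Q(z)$, and that $\Phi_A\not\equiv\Phi_B$. Then $\Phi_Q$ is analytic on $\mathbb C\setminus(-\infty,0]$, and the convergence holds there. With $U_Q(\lambda)=\mathrm{Re}\,\Phi_Q(-\lambda)$,*
$$\frac1n\sum_k\delta_{\lambda_k/t}\ \to\ m=\frac1{2\pi}\Delta\max(U_A,U_B)$$
*vaguely. The rescaled zeros of $Q$ converge in the same way to $\Delta U_Q/2\pi$.*

*Proof.* Pass to a subsequence along which the hypothesis holds almost surely for all rational $z$. The zeros of $Q$ are positive. Hence $|\ln Q(t\lambda)|\le C\ln Q(-t)$ on compact subsets of the slit plane, and $|Q(t\lambda)|\le Q(-t|\lambda|)$ everywhere. Vitali's theorem gives convergence on the slit plane.

The set $\{U_A=U_B\}$ has zero area. So the subharmonic functions $n^{-1}\ln|(A-B)(t\lambda)|$ converge almost everywhere to $\max(U_A,U_B)$. By compactness they converge in $L^1_{\rm loc}$. Taking the Laplacian and using (2) proves the claim. The same argument applies to $A$ and $B$. ∎

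## IV. Relaxation spectrum for finite trapping time

**Theorem 1.** *If $\langle\Theta\rangle<\infty$, then $\chi(n)\to1$ in every slow window. Moreover, with probability tending to one, the nonzero eigenvalues of smallest real part are non-real.*

*Proof.* Take $t=n/L$. As $t\to0$,
$$\frac1t\sum_i\ln(1+tz\theta_{ji})\to z\Theta_j,\qquad \frac1t\ln\Big(1+\frac{\sigma_j(tz)}v\Big)\to\frac zv\Big(1+\sum_ic_{ji}\theta_{ji}\Big).$$
Both sides are dominated by $C(1+\Theta_j)$. The error in Lemma 1 is $o(n)$. The law of large numbers gives
$$\Phi_B=\langle\Theta\rangle z,\qquad\Phi_A=(\langle\Theta\rangle+T)z,\qquad T=\frac1v\Big(1+\Big\langle\sum_ic_{1i}\theta_{1i}\Big\rangle\Big).$$
Thus $m$ is the uniform measure of density $T/2\pi$ on the imaginary axis. It has infinite mass and gives no mass to the real axis, so $\chi(n)\to1$.

The same limits hold with $n=1$ and $t=1/L$. By Vitali's theorem,
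$$(A-B)(\lambda/L)\to e^{-\langle\Theta\rangle\lambda}(e^{-T\lambda}-1)$$
locally uniformly in $\mathbb C$. By Hurwitz's theorem the eigenvalues multiplied by $L$ converge to the simple zeros $2\pi ik/T$. So there is a non-real pair with real part $o(1/L)$, while every nonzero real eigenvalue exceeds $1/L$ with probability tending to one. ∎

For dangling bonds, $1/T=v/(1+\langle e^g\rangle)$ is the drift velocity. Theorem 1 covers box disorder of any strength, and exponential depths with $f<1/\alpha$.

## V. Relaxation spectrum for heavy-tailed dangling bonds

Put $\rho=v/(v+c)$. For a dangling bond, Eq. (1) gives
$$1+\frac{\sigma_j(z)}v=\frac{1+z\theta_j/\rho}{1+z\theta_j}+\frac zv .\tag{4}$$
In the sector of Lemma 1, dropping the last term changes the logarithm by at most $C|z|/\delta$. Each trap thus supplies a pole at $\lambda=1/\theta_j$ and a zero near $\lambda=\rho/\theta_j$.

We make two assumptions:

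- $\mathbb P(\theta>y)$ is regularly varying with index $-\mu$, where $0<\mu<1$.
- $g$ has a density, which for large $y$ is at most $C\,\mathbb P(g>y)$.

Exponential depths with $f>1/\alpha$ satisfy both, with $\mu=1/(\alpha f)$.

**Theorem 2.** *(i) If $\mu>1/2$, then in every slow window*
$$\chi(n)\to\frac{1-\rho^\mu}{1-\rho^\mu+\rho^\mu\sin\pi\mu}.\tag{5}$$
*The non-real eigenvalues concentrate on the rays $\arg\lambda=\pm(\pi-\pi/2\mu)$.*

*(ii) If $\mu<1/2$, then $\chi(n)\to0$ in every slow window. Moreover, there is a fixed disc around the origin that contains a number of eigenvalues of order $L$, of which only $o(L)$ are non-real.*

The proof occupies the rest of this section.

**The limiting density.—** Let $p(x)=\mathbb P(\theta>\rho/x)$, and define $t$ by $Lp(t)=n$. Integration by parts and Potter's bounds [11] give
$$\frac{\langle\ln(1+tz\theta/\rho)\rangle}{p(t)}\to\int_0^\infty\frac{z\,y^{-\mu}}{1+zy}\,dy=\frac{\pi z^\mu}{\sin\pi\mu},\tag{6}$$
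locally uniformly in the slit plane. In the same way, the second moment of this logarithm and $\langle\sigma(t)\rangle$ are both $O(p(t))$. Also $t=o(p(t))$. Chebyshev's inequality, Lemma 1 and Eq. (4) then verify the hypothesis of Lemma 2, with
$$U_A=U:=\frac{\pi}{\sin\pi\mu}\mathrm{Re}(-\lambda)^\mu,\qquad U_B=\rho^\mu U .\tag{7}$$
The measure $\Delta U/2\pi$ is $d(x^\mu)$ on the positive axis.

If $\mu\le1/2$, then $U\ge0$ and $m=d(x^\mu)$.

If $\mu>1/2$, then $\max(U_A,U_B)=\rho^\mu U+(1-\rho^\mu)U^+$. The function $U^+$ vanishes near the positive axis. Its normal derivative jumps by $\pi\mu|\lambda|^{\mu-1}/\sin\pi\mu$ across each of the two stated rays. In the disc $|\lambda|\le x$, the measure $m$ therefore has mass $\rho^\mu x^\mu$ on the real axis and mass $(1-\rho^\mu)x^\mu/\sin\pi\mu$ on the rays.

This gives (5), provided that the mass on the axis consists of exactly real eigenvalues. We prove that next.

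For exponential depths at $f=1/\alpha$, take $n=Lt\ln(1/t)$ instead. Then $\langle\ln(1+tz\theta)\rangle\sim(tz/c)\ln(1/t)$, and the second moment is $O(t)$. So $\Phi_B=z/c$ and $\Phi_A=z/c\rho$, and $\chi(n)\to1$ as in Theorem 1.

**Level spacing.—** The following bounds of Wegner and Minami type are proved in Appendix A.

**Lemma 3.** *Let $x$ be small, let $Q=A$ or $B$, and let $J\subset(-\infty,\ln2x]$ be an interval. The number $N_J$ of zeros of $Q$ whose logarithm lies in $J$ obeys*
$$\langle N_J\rangle\le CLp(x)|J| .$$
*If $Lp(x)\ge1$, then also $\langle N_J(N_J-1)\rangle\le(CLp(x)|J|)^2$.*

This lets us approach the real axis. For $0\le\varphi\le\delta\le1$,
$$\Big\langle\Big|\ln|Q(xe^{i\delta})|-\ln|Q(xe^{i\varphi})|\Big|\Big\rangle\le C\delta Lp(x).\tag{8}$$
To see this, note that a zero $\epsilon$ contributes between $0$ and $\frac12\ln[1+\delta^2y/(1-y)^2]$, where $y=x/\epsilon$. The integral of this bound against $dy/y$ is at most $\pi\delta$, so Lemma 3 handles the zeros below $2x$. The other zeros contribute at most $4\delta^2\ln Q(-x)$. Finally, $\langle\ln Q(-x)\rangle\le CLp(x)$, by (6) and $\ln R(-x)\le\mathrm{Tr}\,G\sigma$.

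**Counting real eigenvalues.—** Fix a compact interval $I\subset(0,\infty)$. Let $Q$ be one of $A,B$, and let $\tilde Q$ be the other. Define

- $E$ as the set of $x\in I$ with $|Q(tx)|\le|\tilde Q(tx)|$;
- $N$ as the number of zeros of $Q(tx)$ in $I$;
- $S$ as the number of gaps between consecutive such zeros that are shorter than $\varepsilon/n$.

Then
$$\#\{\text{real eigenvalues in }tI\}\ge N-2-2S-2n|E|/\varepsilon .\tag{9}$$
Indeed, all but at most $S+n|E|/\varepsilon$ gaps contain a point outside $E$. Choose one such point in each of them. At these points the sign of $A-B$ is fixed by the sign of $Q$. So $A-B$ vanishes between the points chosen in any two adjacent gaps, which proves (9).

Cover $\ln(tI)$ by $O(n/\varepsilon)$ overlapping intervals of length $O(\varepsilon/n)$, so that every short gap lies in one of them. Lemma 3 gives
$$\langle S\rangle\le C\varepsilon n .\tag{10}$$

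Apply (7) at angle $\delta$, use (8), and let $\delta\to0$. This yields
$$n^{-1}\ln|R(tx)|\to(1-\rho^\mu)\pi\cot(\pi\mu)\,x^\mu .$$
Hence $|E|\to0$ if we choose $Q=A$ for $\mu<1/2$ and $Q=B$ for $\mu>1/2$. In both cases $N=n\,m(I)+o(n)$. Letting $\varepsilon\to0$ in (9) and (10), we find at least $n\,m(I)-o(n)$ real eigenvalues in $tI$. Since $m$ has no atom at zero, all its mass on the axis is accounted for. This proves both limits of $\chi(n)$.

**Absence of a bubble.—** Let $\mu<1/2$, and put $3c_0=(1-\rho^\mu)\pi\cot\pi\mu>0$. Fix $\delta$ so small that $2C\delta<c_0$, with $C$ as in (8). By Lemma 1, (4) and (6), there is $t_0>0$ such that
$$\liminf_L L^{-1}\langle\ln|R(xe^{i\varphi})|\rangle\ge2c_0p(x)\qquad(0<x<t_0,\ \delta\le\varphi\le\pi).$$
By (8), the same bound with $c_0$ in place of $2c_0$ holds for all $0\le\varphi\le\pi$.

At non-real $\lambda$, changing one bond multiplies $R$ by $1+(\sigma_j'-\sigma_j)(H_0+\sigma)^{-1}_{jj}$. By (3), this factor and its inverse are bounded independently of $L$. The Efron–Stein inequality gives $\mathrm{Var}\ln|R|=O(L)$. Using (8) with an arbitrarily small angle, $L^{-1}\ln|R|$ concentrates on the positive axis as well. Consequently $B/A\to0$ at every point with $0<|\lambda|<t_0$.

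It follows that $L^{-1}\ln|A-B|-L^{-1}\ln|A|\to0$ in measure on this disc. Both terms are subharmonic. With probability tending to one they are locally bounded above, by the law of large numbers, and bounded below at a point of the negative axis. By compactness the convergence holds in $L^1_{\rm loc}$. The eigenvalues and the zeros of $A$ therefore have the same distribution in the disc, up to $o(L)$.

Now apply (9) and (10) with $t=1$, $n=L$ and $Q=A$. On compact subintervals of $(0,t_0)$ there are at least as many real eigenvalues as zeros of $A$, up to $o(L)$. The number of zeros below a small $x$ is at most $C\ln A(-x)$, whose mean is $O(Lp(x))$. So any smaller disc contains only $o(L)$ non-real eigenvalues.

By Cauchy interlacing, $A$ has at least as many zeros below a given value as $B$. The disc thus contains a number of eigenvalues of order $L$. This completes the proof of Theorem 2. ∎

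## VI. The critical bias

Take exponential depths with mean $\alpha f$. As $f\uparrow2/\alpha$, the fraction (5) tends to $1-\kappa$, where $\kappa=\sqrt\rho$ is evaluated at $f=2/\alpha$. Beyond this bias it is zero. The next theorem resolves the jump.

**Theorem 3.** *Let $n\to\infty$ with $n\le L^{1/5}$. Let $f$ depend on $L$ so that $\frac\pi4\sqrt n\,(2-\alpha f)\to a\in\mathbb R$. Then $\chi(n)$ converges in law to*
$$(1-\kappa)\,\mathrm{Leb}\big\{u\in[0,1]:\ \mathcal B(u)-\mathcal B(\kappa u)<a(1-\kappa)u\big\},\tag{11}$$
*where $\mathcal B$ is a standard Brownian motion.*

At $a=0$ the limit has mean $(1-\kappa)/2$. Its variance is positive, because the increments in (11) have non-negative correlations. As $\kappa\to0$, which is the regime $c\gg w$, it approaches Lévy's arcsine law. The limits $a\to\pm\infty$ give the two sides of the jump.

We prove the theorem by giving matching lower bounds on the numbers of real and of non-real eigenvalues.

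**The fluctuating potential.—** Define $t$ by $Lp(t)=n$ as before. Lemma 2 applies with (7) at $\mu=1/2$. So the disc $|\lambda|\le tu^2$ contains $nu+o(n)$ eigenvalues, and the first $n$ eigenvalues correspond to $u\le1$.

The variables $x_j=\rho/(t\theta_j)$ obey $\mathbb P(x_j<x)=(n/L)x^\mu$ for $x\le(L/n)^{1/\mu}$. On the closed upper half-plane define
$$F(\lambda)=\sum_j\ln(1-\lambda/x_j),\qquad X=(F-\langle F\rangle)/\sqrt n .$$
Then $\langle F\rangle=n\pi(\cot\pi\mu-i)\lambda^\mu+O(Lt)$, and $Lt\le L^{-3/5+o(1)}\to0$. Furthermore,
$$\langle|X(\lambda)-X(\lambda')|^2\rangle\le\int_0^\infty|\ln(1-\lambda/x)-\ln(1-\lambda'/x)|^2\,d(x^\mu).\tag{12}$$
The logarithms have only logarithmic singularities and decay as $1/x$. So the right side tends to zero with $|\lambda-\lambda'|$, uniformly in $L$ and on compact sets away from the origin, including the real axis.

For fixed $\eta>0$ and $\delta=\eta/\sqrt n$, the error in Lemma 1 is $O(n^5/L)=O(1)$. Put $\beta=1-\rho^\mu$, which tends to $1-\kappa$. With (4) we obtain
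$$\ln R(t\lambda)=n\pi\beta(\cot\pi\mu-i)\lambda^\mu+\sqrt n\,[X(\lambda)-X(\rho\lambda)]+o(\sqrt n).\tag{13}$$
The error is in mean. It is uniform for $\eta/\sqrt n\le\arg\lambda\le\pi/2$ and $|\lambda|$ in compact subsets of $(0,\infty)$.

Our scaling of $f$ means that $\sqrt n\cot\pi\mu\to-a$. Define
$$Z(u)=-\pi(1-\kappa)au+X(u^{1/\mu})-X(\rho u^{1/\mu}),\qquad Y=\mathrm{Re}\,Z .$$
Set $\lambda^\mu=u+\omega/\sqrt n$. Equations (12) and (13) give
$$n^{-1/2}\ln R(t\lambda)+i\pi\beta\sqrt n\,u=-i\pi\beta\omega+Z(u)+e(\omega).\tag{14}$$
Here $\langle|e|\rangle\to0$ uniformly for $u\in[u_0,1]$ and $\omega$ in compact subsets of the open upper half-plane, for any fixed $u_0>0$. Since $e$ is analytic, Cauchy's formula shows that its supremum over such a compact set also tends to zero in mean.

**The Brownian limit.—** The summands of $X$ are independent, and the sum of their third absolute moments is $O(n^{-1/2})$. By Lyapunov's theorem the finite-dimensional distributions of $\mathrm{Re}\,X(u^{1/\mu})$ have a Gaussian limit. Its covariance is
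$$\int_0^\infty\ln\Big|1-\frac{u^2}{y^2}\Big|\,\ln\Big|1-\frac{u'^2}{y^2}\Big|\,dy=\pi^2\min(u,u').$$
This identity follows from Parseval's formula, since the Fourier transform of $\ln|1-u^2/y^2|$ is $2\pi(1-\cos ku)/|k|$. Thus, in finite-dimensional distributions,
$$Y(u)\to\pi[\mathcal B(u)-\mathcal B(\kappa u)-a(1-\kappa)u].$$
The limit has no atoms for $u>0$. Together with (12) this gives
$$\lim_{\eta\to0}\ \limsup_L\ \sup_{u_0\le u\le1}\mathbb P(|Y(u)|\le\eta)=0 .\tag{15}$$

Let $\Lambda=\mathrm{Leb}\{u\in[0,1]:Y(u)<0\}$. Its moments are integrals of joint sign probabilities, so they converge. Hence $\Lambda$ converges in law to the Lebesgue measure in (11). It remains to prove that $\chi(n)-(1-\kappa)\Lambda\to0$.

**Non-real eigenvalues.—** For each integer $k$ with $u_k=2k/(n\beta)\in[u_0,1]$, consider the equation $\ln R=-2\pi ik$. By (14) it reads
$$-i\pi\beta\omega+Z(u_k)+e(\omega)=0 .$$
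Without $e$, its root is $\omega_0=-iZ(u_k)/\pi\beta$, and $\mathrm{Im}\,\omega_0=-Y(u_k)/\pi\beta$.

Suppose that $Y(u_k)<-\eta$ and $|Z(u_k)|<1/\eta$. The disc of radius $\eta/2\pi$ around $\omega_0$ then lies in a fixed compact subset of the upper half-plane. Rouché's theorem gives a root in that disc, outside an event whose probability tends to zero uniformly in $k$. At this root $R=1$, so it is a non-real eigenvalue, of modulus at most $t(1+o(1))$.

Different $k$ give different eigenvalues, since $\ln R$ takes different values at them. Each comes with its conjugate. By (12) and (15), the sum over $k$ can be replaced by an integral over $u$. Letting $\eta\to0$ and then $u_0\to0$, we obtain
$$\#\{\text{non-real}\}\ge n(1-\kappa)\Lambda-o(n).\tag{16}$$

**Real eigenvalues.—** Use (8) with $\delta=\eta/\sqrt n$, then (14), and let $\eta\to0$. This shows that
$$n^{-1/2}\ln|R(tu^{1/\mu})|-Y(u)\to0$$
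in mean, uniformly on $[u_0,1]$.

Divide $[u_0,1]$ into $M$ equal intervals. On each of them apply (9), with $Q=A$ if $Y$ is positive at its left endpoint and $Q=B$ otherwise. By (12) and (15), the mean total length of the sets $E$ tends to zero as $L\to\infty$ and then $M\to\infty$. The total number of short gaps obeys (10), with a constant independent of $M$. By (7), the zeros of $A$ and $B$ have densities $n$ and $\kappa n$ per unit $u$.

Take the limits $L\to\infty$, $M\to\infty$, $\varepsilon\to0$ and $u_0\to0$, in this order. We obtain
$$\#\{\text{real}\}\ge n(1-\Lambda)+n\kappa\Lambda-o(n).\tag{17}$$

The right sides of (16) and (17) add up to $n-o(n)$. The disc of radius $t(1+o(1))$ contains $n+o(n)$ eigenvalues. Both bounds are therefore asymptotic equalities, which proves Theorem 3. ∎

## VII. Relaxation spectrum for integer depths

Let $\ell_j$ be geometric, with $\mathbb P(\ell\ge k)=r^k$ and $0<r<1$. Put $b=e^{\alpha f}$. We consider two kinds of branch:

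- a dangling bond of depth $\alpha f\ell_j$;
- a *tooth* of $\ell_j$ sites, with outward rate $c$ and inward rate $c/b$.

The second is the random comb of [3]. In both cases the tail exponent is $\mu=\ln(1/r)/(\alpha f)$, which becomes arbitrarily small at large bias. Discreteness of trap depths is known to obstruct scaling limits of biased walks [12]. Here it removes the transition.

**Theorem 4.** *For both kinds of branch, and for all but finitely many $f>0$, we have $\chi(n)\to1$ in every slow window.*

*Proof.* If $rb<1$, Theorem 1 applies. We exclude the one value of $f$ with $rb=1$, and assume $rb>1$.

Appendix B shows that a tooth acts as a dangling bond with entry rate $\tilde c=c(1-1/b)$ and time $\theta_*b^\ell$. The resulting errors in $\ln A(-tz)$ and $\ln B(-tz)$ have mean $O(Lt)$, beyond the error of Lemma 1. For a bond, put $\tilde c=c$ and $\theta_*=1/c$. Let $\rho=v/(v+\tilde c)$.

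Choose $t=b^{-k}/\theta_*$, where $k$ is the integer with $1\le Lr^k/n<1/r$. Pass to a subsequence along which this ratio converges. Since $rb>1$, we have $Lt=o(n)$. The moment estimates of Sec. V hold with $r^k$ in place of $p(t)$. So Lemma 2 applies, with
$$U_B(\lambda)=\text{const}\cdot\sum_{i\in\mathbb Z}r^i\ln|1-\lambda b^i|,\qquad U_A(\lambda)=U_B(\lambda/\rho).$$

Suppose that $\rho$ is not an integer power of $b$. Then $U_A$ and $U_B$ equal $-\infty$ at disjoint sets of points. Their maximum is locally bounded, so $m$ has no atoms. Near each singular point, the maximum is the other function and is harmonic. Apart from the origin, $m$ is therefore supported on $\{U_A=U_B\}$.

On the negative axis $U_A>U_B$. Between consecutive singular points on the positive axis, $U_A-U_B$ is real-analytic and unbounded, so it has countably many zeros. Thus $m(\mathbb R)=0$.

The difference $U_A-U_B$ changes sign, so $m\neq0$. The scaling $U_Q(b\lambda)=U_Q(\lambda)/r$ then shows that $m$ has infinite mass. Hence the first $n$ eigenvalues lie in a disc of radius $O(t)$, which contains only $o(n)$ real eigenvalues.

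The excluded biases solve $1+\tilde c/v=e^{k'\alpha f}$ for some integer $k'\ge1$. In the range $rb\ge1$ the left side is bounded, so both $k'$ and $f$ are bounded. The two sides are distinct analytic functions of $f$, so there are finitely many solutions. ∎

## VIII. Summary

The absence of a delocalization transition proposed in [1] holds for arbitrary branches of finite mean trapping time. It also holds for the geometric comb at all but finitely many biases. It fails for continuous exponential depths. There the slow spectrum changes at two biases. At $f=1/\alpha$ real modes begin to make up a finite fraction of it. At $f=2/\alpha$ the non-real fraction drops from $1-\sqrt\rho$ to zero, within a window of width $n^{-1/2}$ in which it has the law (11). Comparing Theorems 2 and 4 shows that the tail exponent alone does not decide the character of the relaxation.

Theorems 2–4 concern fractions of eigenvalues. They allow $o(n)$ exceptions and do not determine the single slowest mode. The backbone has been assumed uniform, and we do not claim that the range $n\le L^{1/5}$ in Theorem 3 is optimal.

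## Appendix A: The level-spacing bounds

We prove Lemma 3 by adapting the rank-one resampling argument of Combes, Germinet and Klein [13]. The additional step is a restriction to deep traps, which produces the factor $p(x)$.

Let $e_j$ and $d_j$ denote the ring sites and the dangling sites. Then $M_j=\xi_j\xi_j^T$ with $\xi_j=\sqrt c\,e_j-\theta_j^{-1/2}d_j$. Hence $H=D^{-1/2}\mathcal KD^{-1/2}$, where $\mathcal K$ is non-random, and $D$ is diagonal with entry $1$ at $e_j$ and $\theta_j$ at $d_j$.

The number $\mathcal N(\epsilon)$ of eigenvalues of $H$ below $\epsilon$ is the number of negative eigenvalues of $\mathcal K-\epsilon D$. Increasing one $g_j$ by any amount therefore raises $\mathcal N(\epsilon)$ by $0$ or $1$. In particular, it changes $N_J$ by at most one.

For normalized eigenvectors $\psi_k$ of $H$, first-order perturbation theory gives $\partial\ln\epsilon_k/\partial g_j=-|\psi_k(d_j)|^2$. Put
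$$\Pi_j=\sum_{\ln\epsilon_k\in J}|\psi_k(d_j)|^2 .$$
This is the derivative of $\int_J\mathcal N(e^y)\,dy$ with respect to $g_j$. Thus
$$\int\Pi_j\,dg_j\le|J|.\tag{A1}$$

Consider an eigenvector with eigenvalue $\epsilon\le2x$. Since $M_j\ge0$, its weight on the ring is at most $2x/\gamma$. The eigenvalue equation at $d_j$ gives
$$|\psi(d_j)|^2=\frac{c\,\theta_j}{(1-\epsilon\theta_j)^2}\,|\psi(e_j)|^2 .$$
For $\eta\le1/4$, the dangling sites with $\theta_j\le\eta/x$ therefore carry total weight at most $8c\eta/\gamma$. Fix $\eta$ small. For small $x$, at least half of the weight lies on the dangling sites of $\mathcal D=\{j:\theta_j>\eta/x\}$. Hence
$$N_J\le2\sum_{j\in\mathcal D}\Pi_j .$$

Condition on $\mathcal D$ and on the depths outside it. The remaining $g_j$ are independent, and by our density assumption their densities are bounded by a constant $C_1$. By (A1), the conditional mean of $N_J$ is at most $2C_1|\mathcal D||J|$.

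Let $N_J^{(j)}$ be the count after $g_j$ is replaced by a conditionally independent copy. It does not depend on $g_j$, and $N_J-1\le N_J^{(j)}$. So
$$N_J(N_J-1)\le2\sum_{j\in\mathcal D}\Pi_jN_J^{(j)} .$$
Integrating first over $g_j$, we bound the conditional mean of the right side by $(2C_1|\mathcal D||J|)^2$.

Finally, $|\mathcal D|$ is binomial with mean at most $CLp(x)$. This proves both bounds for $A$. The zeros of $B$ are the independent variables $ce^{-g_j}$, for which both bounds follow directly from the density assumption. ∎

## Appendix B: A tooth as a dangling bond

For a tooth of length $\ell\ge1$, the matrix $K$ has off-diagonal elements $-c/\sqrt b$. Its diagonal elements are $c+c/b$, except for the last, which is $c/b$. Adding $c$ to the last element gives a matrix bounded below by $c(1-b^{-1/2})^2$. By interlacing, all the times $\theta_i$ except the largest, $\theta_1$, are bounded independently of $\ell$.

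Site $k$ has stationary weight $b^k$ relative to the root, and resistance $(1-b^{-k})/\tilde c$ to the root. The product of these is $(K^{-1})_{kk}$. Also, $K^{-1}u$ has entries $b^{k/2}$. Therefore
$$\sum_i\theta_i=\sum_{k=1}^\ell\frac{b^k-1}{\tilde c},\qquad\sum_ic_i\theta_i=\|K^{-1}u\|^2=\sum_{k=1}^\ell b^k .$$
With $\theta_*=1/[\tilde c(1-1/b)]$, it follows that
$$\theta_1=\theta_*b^\ell+O(\ell),\qquad c_1=\tilde c+O(\ell b^{-\ell}).$$

For $z>0$, both $\sigma(z)$ and $\sum_i\ln(1+z\theta_i)$ thus differ by $O(z(1+\ell))$ from their values for a bond with entry rate $\tilde c$ and time $\theta_*b^\ell$. The same bound holds for $\ell=0$. Since $\langle\ell\rangle<\infty$, summing over the ring gives the error $O(Lt)$ used in Sec. VII.
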